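\documentclass[a4paper,reqno,oneside,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dm}{\,d\mathfrak{m}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\begin{document}

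\title[]{Complete expansions and counting laws for Robin eigenvalues on domains with peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain with an outward peak of order $p\in(1,2)$ and Lipschitz cross-section, and let $E_j(\alpha)$ be the eigenvalues of the Laplacian in $\Omega$ with the boundary condition $\partial_nu=\alpha u$. It is known that $E_j(\alpha)\sim e_j\alpha^{2/(2-p)}$ for fixed $j$ and $\alpha\to+\infty$. For exact power peaks we extend this to an expansion of all orders, whose second term is an explicit negative multiple of $\alpha^2$. We also show that the leading term approximates every negative eigenvalue with an error $O(\alpha^2)$, uniformly in $j$. Finally, we find the asymptotics of the counting function down to thresholds of order $\alpha^2$, where the whole Robin spectrum of the cross-section enters the answer.
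\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain and let $\alpha>0$. The subject of this paper is the operator $Q_\alpha$ in $L^2(\Omega)$ associated with the form
\[
q_\alpha(u,u)=\int_\Omega|\nabla u|^2\,dx-\alpha\int_{\partial\Omega}u^2\,d\sigma,\qquad u\in H^1(\Omega),
\]
that is, the Laplacian with the attractive Robin condition $\partial_nu=\alpha u$. The behaviour of its eigenvalues $E_j(Q_\alpha)$ as $\alpha\to+\infty$ depends on the regularity of the boundary. On Lipschitz domains $E_1(Q_\alpha)$ is of order $\alpha^2$. The ratio $E_1(Q_\alpha)/\alpha^2$ tends to $-1$ for $C^1$ domains \cite{lz}, has a limit determined by the tangent cones for corner domains \cite{bp,lp}, and may have no limit in general \cite{dp}. For smooth boundaries, further terms and Weyl formulae can be found e.g. in \cite{kkr,pp}.

An outward peak of width $x_1^p$ changes the order of the eigenvalues, as was noticed by Levitin and Parnovski \cite{lp}. The relevant range is $p\in(1,2)$, since for $p\ge2$ and large $\alpha$ the form is not bounded from below \cite{dan,nt}. Kova\v r\'\i k and Pankrashkin \cite{kp} proved that for peaks with a round cross-section
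\[
E_j(Q_\alpha)=e_j\,\alpha^{\frac2{2-p}}+o\big(\alpha^{\frac2{2-p}}\big),
\]
where $e_j<0$ are the eigenvalues of a one-dimensional operator. They also studied the number of eigenvalues below $-B\alpha^{p+1}$ for a suitable $B$. The strongest result we know of is due to Pankrashkin, Sk and Vogel \cite[Theorem~2]{psv}. They admit any Lipschitz cross-section and show that, for each fixed $j$,
\begin{equation}\label{eq-psv}
E_j(Q_\alpha)=e_j\,\alpha^{\frac2{2-p}}+O\big(\alpha^{\frac2{2-p}-(p-1)}\big).
\end{equation}
One-term asymptotics are also available for a class of non-isotropic peaks \cite{vog}, which we do not consider, and for sharp cones \cite{pv}.

These results leave three questions open. What follows the leading term? How far up the spectrum does the one-dimensional approximation hold? How are the eigenvalues distributed between $-\alpha^{p+1}$ and the Lipschitz scale $-\alpha^2$? We answer them for a class of domains containing those of \cite{kp} and \cite{psv}.

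Put $n:=N-1$. Fix $p\in(1,2)$ and a bounded connected Lipschitz domain $\omega\subset\R^n$, with outer unit normal $\nu$ and boundary measure $d\tau$ (the counting measure if $n=1$). Set
\[
V:=\big\{(s,y)\in\R\times\R^n:\ s>0,\ y\in s^p\omega\big\},\qquad \kappa:=\frac{|\partial\omega|}{|\omega|}.
\]

\begin{assumption}\label{ass}
The domain $\Omega$ is Lipschitz near each boundary point other than the origin. Moreover, there are a number $\gamma\ge2p-2$ and a $C^1$ diffeomorphism $F$, defined on a neighbourhood $\cU$ of the origin in $\R^N$, such that $F(0)=0$ and
\begin{itemize}
\item $\Omega\cap F(\cU)=F(V\cap\cU)$,
\item $|F'(s,y)-\Id|\le Cs^\gamma$ for $(s,y)\in V\cap\cU$.
\end{itemize}
\end{assumption}

The domains of \cite{psv} are those with $F=\Id$, and then $\gamma$ can be taken arbitrarily large. The peaks $|x'|<\mu(x')x_1^p$ of \cite{kp}, with $\mu\in C^1$ and $\mu(0)=m$, correspond to $\omega=\{|t|<m\}$, $F^{-1}(x)=\big(x_1,mx'/\mu(x')\big)$ and $\gamma=p$.

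We write $E_j(T)$ for the $j$th eigenvalue of an operator $T$ and $\cN(T,E)$ for the number of its eigenvalues in $(-\infty,E)$, with multiplicities. Let $d\mathfrak m:=s^{np}ds$ and $\cH:=L^2(\R_+,d\mathfrak m)$, and let $A_\alpha$ be the operator in $\cH$ given by the form
\[
a_\alpha(f,f)=\int_0^\infty\Big(|f'|^2-\frac{\alpha\kappa}{s^p}f^2\Big)\dm,\qquad f\in\cQ:=\{f\in\cH:\ f'\in\cH\}.
\]
Multiplication by $s^{np/2}$ turns it into the comparison operator of \cite{kp,psv}. Its negative spectrum is an infinite sequence of simple eigenvalues
\begin{equation}\label{eq-scal}
E_j(A_\alpha)=e_j\,\alpha^{\frac2{2-p}},\qquad e_1<e_2<\dots<0,\qquad e_j\to0,
\end{equation}
see \cite[Sec.~2.2]{psv}. Let $f_j$ be a normalized real eigenfunction of $A_1$ for $e_j$. Finally, let $\varphi\in H^1(\omega)$ be a weak solution of
\[
\Delta\varphi=\kappa\ \text{ in }\omega,\qquad \partial_\nu\varphi=1\ \text{ on }\partial\omega .
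\]
It exists by the definition of $\kappa$ and is unique up to a constant. Our first result concerns individual eigenvalues.

\begin{theorem}\label{thm1}
For each $j\in\N$ there are real numbers $e_{j,k}$, $k\ge0$, determined by $p$ and $\omega$, such that for every integer $K\ge0$ and $\alpha\to+\infty$
\[
E_j(Q_\alpha)=\sum_{k=0}^Ke_{j,k}\,\alpha^{\frac{2-2k(p-1)}{2-p}}+O\Big(\alpha^{\frac{2-2(K+1)(p-1)}{2-p}}+\alpha^{\frac{2-\gamma}{2-p}}\Big).
\]
One has $e_{j,0}=e_j$, and the coefficient of $\alpha^2$ is
\begin{equation}\label{eq-e1}
e_{j,1}=-\frac1{|\omega|}\int_0^\infty\bigg[\int_\omega\big|ps^{p-1}f_j'(s)\,t+f_j(s)\nabla\varphi(t)\big|^2dt+\frac{p^2f_j(s)^2}{2s^{2-p}}\int_{\partial\omega}(t\cdot\nu)^2d\tau\bigg]\dm<0 .
\end{equation}
\end{theorem}

For $F=\Id$ this is a complete asymptotic expansion. The second result is uniform in the index.

\begin{theorem}\label{thm2}
There are $C>0$ and $\alpha_0>0$ such that
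\[
\Big|\min\big\{E_j(Q_\alpha),0\big\}-e_j\,\alpha^{\frac2{2-p}}\Big|\le C\alpha^2\qquad\text{for all }\alpha\ge\alpha_0\text{ and all }j\in\N .
\]
\end{theorem}

To describe the counting function, let $B_x$ be the Robin Laplacian on $\omega$ with the condition $\partial_\nu v=xv$. Let $\lambda_*$ be the infimum of all $\lambda>1$ with the following two properties:
\begin{itemize}
\item[(i)] $E_1(B_x)\ge-\lambda x^2$ for all large $x$;
\item[(ii)] for each neighbourhood of the origin and all sufficiently large $\alpha$, one has $q_\alpha(u,u)\ge-\lambda\alpha^2\|u\|^2_{L^2(\Omega)}$ for all $u\in H^1(\Omega)$ vanishing in that neighbourhood.
\end{itemize}
This number is finite, and it equals $1$ if $\partial\omega$ and $\partial\Omega\setminus\{0\}$ are $C^1$, see Lemma~\ref{lem-star}.

\begin{theorem}\label{thm3}
Let $J:=\pi^{-1}\kappa^{1/p}\int_0^1\sqrt{s^{-p}-1}\,ds$.
\begin{enumerate}
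\item[(a)] There are $C>0$ and $\alpha_0>0$ such that for $\alpha\ge\alpha_0$ and $\Lambda\ge C\alpha^2$
\[
\Big|\cN(Q_\alpha,-\Lambda)-J\,\alpha^{\frac1p}\Lambda^{-\frac{2-p}{2p}}\Big|\le C\Big(1+\alpha^{2+\frac1p}\Lambda^{-\frac{2+p}{2p}}\Big).
\]
In particular, for every $B>0$ and $\alpha\to+\infty$,
\begin{equation}\label{eq-B}
\cN(Q_\alpha,-B\alpha^{p+1})=J\,B^{\frac{p-2}{2p}}\alpha^{\frac{p-1}2}+O(1).
\end{equation}
\item[(b)] For every $\lambda>\lambda_*$ and $\alpha\to+\infty$,
\[
\cN(Q_\alpha,-\lambda\alpha^2)=\cW(\lambda)\,\alpha^{\frac{p-1}p}+o\big(\alpha^{\frac{p-1}p}\big),
\]
where
\[
\cW(\lambda):=\frac1\pi\sum_{k=1}^\infty\int_0^\infty\Big(-\lambda-\frac{E_k(B_{r^p})}{r^{2p}}\Big)_+^{1/2}dr\in(0,\infty).
\]
\end{enumerate}
\end{theorem}

\begin{rem}
The remainder in \eqref{eq-psv} exceeds $\alpha^2$ by the factor $\alpha^{p(p-1)/(2-p)}$. If $\gamma>2p-2$, then \eqref{eq-e1} shows that the bound of Theorem~\ref{thm2} has the exact order for every $j$ and every cross-section.
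\end{rem}

\begin{rem}
For the domains of \cite{kp}, Theorem~\ref{thm1} determines $E_j(Q_\alpha)$ up to $O(\alpha)$, and to all orders if $\mu$ is constant. Here $\nabla\varphi=t/m$, so
\[
e_{j,1}=-\int_0^\infty\Big[\frac n{n+2}\big(mp\,s^{p-1}f_j'+f_j\big)^2+\frac{nmp^2}2\,s^{p-2}f_j^2\Big]\dm .
\]
As a check, put formally $p=1$. Then $f_1$ is a multiple of $e^{-s/m}$, $e_1=-m^{-2}$ and $e_{1,1}=-1$. This matches the lowest eigenvalue $-(m^{-2}+1)\alpha^2$ of the cone $|x'|<mx_1$, see \cite{lp}.
\end{rem}

\begin{rem}
Formula \eqref{eq-B} replaces the remainder $o(\alpha^{(p-1)/2})$ of \cite[Theorem~1.3]{kp} by a bounded one. Our constant is twice the one stated in the arXiv version of March 2018. The one-dimensional Weyl formula is used there with the factor $1/(2\pi)$, whereas counting both signs of the momentum gives $1/\pi$. We prove the formula we need in Subsection~\ref{ss-1d}.
\end{rem}

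\begin{rem}
In the $C^1$ case the bound $\lambda_*=1$ in Theorem~\ref{thm3}(b) cannot be lowered. For $\lambda<1$ there is a smooth compactly supported function on the closed half-space whose Rayleigh quotient, with Robin parameter $1$, is less than $-\lambda$. Shrinking it by the factor $\alpha$ and placing copies on disjoint patches of the boundary gives $\cN(Q_\alpha,-\lambda\alpha^2)\ge c\,\alpha^{N-1}$.
\end{rem}

\section{\bf Scheme of proof}\label{sec-scheme}

We pass to cylindrical coordinates, state four propositions, and deduce the theorems from them. All functions are real-valued. The letter $C$ denotes positive constants independent of $\alpha$, $\Lambda$ and the functions being estimated, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. We abbreviate $q_\alpha(u,u)$ to $q_\alpha(u)$, and similarly for other forms. The \emph{index} of a form is the maximal dimension of a subspace on which it is negative definite. Thus $\cN(Q_\alpha,-\Lambda)$ is the index of $q_\alpha+\Lambda\|\cdot\|^2$ on any form core.

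\subsection{Coordinates in the peak}
Set
\begin{equation}\label{eq-L}
\beta:=2p-2,\quad L:=\alpha^{-\frac1{2-p}},\quad\eta:=L^\beta,\qquad\text{so that}\quad\alpha L^{-p}=L^{-2},\quad L^{\beta-2}=\alpha^2 .
\end{equation}
By Young's inequality, for each $\eps>0$,
\begin{equation}\label{eq-young}
\alpha s^{-p}\le\eps s^{-2}+C_\eps L^{-2}\qquad\text{for all }s>0.
\end{equation}

Fix a small $\delta\in(0,1)$. Following \cite{kp,psv}, we straighten the peak by the map $X(s,t):=F(s,s^pt)$. For an interval $I\subset(0,\delta)$ put $\Omega_I:=X(I\times\omega)$ and $\Gamma_I:=X(I\times\partial\omega)$. We use the normalized norms
\[
\|v\|_\omega^2:=\frac1{|\omega|}\int_\omega |v|^2dt,\qquad\|v\|_{\partial\omega}^2:=\frac1{|\omega|}\int_{\partial\omega}v^2d\tau .
\]
Let $U:=u\circ X$ and $D:=\partial_s-ps^{-1}t\cdot\nabla_t$. The vector $(-ps^{p-1}t\cdot\nu,\nu)$ is normal to $\partial V$ at $(s,s^pt)$. Hence for $F=\Id$
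\begin{equation}\label{eq-coord}
\begin{aligned}
\int_{\Omega_I}u^2dx&=|\omega|\int_I\|U\|_\omega^2\dm,\\
\int_{\Omega_I}|\nabla u|^2dx&=|\omega|\int_I\big(\|DU\|_\omega^2+s^{-2p}\|\nabla_tU\|_\omega^2\big)\dm,\\
\int_{\Gamma_I}u^2d\sigma&=\int_Is^{-p}\int_{\partial\omega}\sqrt{1+p^2s^\beta(t\cdot\nu)^2}\;U^2\,d\tau\dm .
\end{aligned}
\end{equation}
For general $F$, the volume and surface elements are multiplied by $1+O(s^\gamma)$ and the gradient by a matrix $\Id+O(s^\gamma)$. So each integrand in \eqref{eq-coord} acquires a factor $1+O(s^\gamma)$, uniformly in $u$. Note that $s^\gamma\le s^\beta$.

We regard $s$ as a function on $\Omega$, equal to $\delta$ outside $\Omega_{(0,\delta)}$. Its gradient is bounded. If $\chi_i$ are finitely many smooth functions of $s$ with $\sum\chi_i^2=1$, we have the IMS formula
\begin{equation}\label{eq-ims}
q_\alpha(u)=\sum_iq_\alpha(\chi_iu)-\sum_i\|u\nabla\chi_i\|^2 .
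\end{equation}

\subsection{Comparison with the one-dimensional operator}
The central estimate compares the two counting functions at all thresholds at once.

\begin{prop}\label{prop-comp}
There are $C_1>0$ and $\alpha_0>0$ such that for $\alpha\ge\alpha_0$
\begin{align}
\cN(Q_\alpha,-\Lambda)&\ge\cN(A_\alpha,-\Lambda-C_1\alpha^2)\qquad\text{for all }\Lambda\ge0,\label{eq-comp1}\\
\cN(Q_\alpha,-\Lambda)&\le\cN(A_\alpha,-\Lambda+C_1\alpha^2)\qquad\text{for all }\Lambda>C_1\alpha^2.\label{eq-comp2}
\end{align}
\end{prop}

The right-hand sides are evaluated by a Weyl law with bounded remainder.

\begin{prop}\label{prop-weyl}
The difference $\cN(A_1,-E)-JE^{-\frac{2-p}{2p}}$ is bounded for $E\in(0,\infty)$.
\end{prop}

\subsection{The two ends of the range}
The lowest eigenvalues come from the region $s\asymp L$, where the peak is much thinner than $1/\alpha$. They are located by quasimodes.

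\begin{prop}\label{prop-quasi}
For each $j$ there are numbers $e_{j,k}$, determined by $p$ and $\omega$, with $e_{j,0}=e_j$ and $e_{j,1}$ as in \eqref{eq-e1}, such that for every $K$
\[
\operatorname{dist}\Big(\sum_{k=0}^Ke_{j,k}\eta^k,\ \operatorname{spec}(L^2Q_\alpha)\Big)=O(\eta^{K+1}+L^\gamma),\qquad\alpha\to+\infty .
\]
\end{prop}

The eigenvalues of order $\alpha^2$ come from the region $s\asymp\alpha^{-1/p}$, where the width is comparable with $1/\alpha$. There the problem is semiclassical in the longitudinal variable, with the parameter
\[
h:=\alpha^{-\frac{p-1}p}.
\]

\begin{prop}\label{prop-slab}
For $\lambda>\lambda_*$ one has $0<\cW(\lambda)<\infty$ and $h\,\cN(Q_\alpha,-\lambda\alpha^2)\to\cW(\lambda)$ as $\alpha\to+\infty$.
\end{prop}

\subsection{Proof of main results}
We begin with Theorem~\ref{thm2}. If $E_j(A_\alpha)<-C_1\alpha^2$, then \eqref{eq-comp1} gives $E_j(Q_\alpha)\le E_j(A_\alpha)+C_1\alpha^2$. Otherwise $0\le E_j(A_\alpha)+C_1\alpha^2$. In both cases
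\[
\min\{E_j(Q_\alpha),0\}\le E_j(A_\alpha)+C_1\alpha^2 .
\]
If $E_j(Q_\alpha)<-C_1\alpha^2$, then \eqref{eq-comp2} gives $E_j(Q_\alpha)\ge E_j(A_\alpha)-C_1\alpha^2$. Otherwise $\min\{E_j(Q_\alpha),0\}\ge-C_1\alpha^2\ge E_j(A_\alpha)-C_1\alpha^2$. Together with \eqref{eq-scal} this proves Theorem~\ref{thm2}.

For Theorem~\ref{thm1}, Proposition~\ref{prop-quasi} provides an index $i=i(\alpha)$ with
\[
L^2E_i(Q_\alpha)=\sum_{k=0}^Ke_{j,k}\eta^k+O(\eta^{K+1}+L^\gamma).
\]
The right-hand side tends to $e_j<0$. By Theorem~\ref{thm2} the left-hand side equals $e_i+O(\eta)$, uniformly in $i$. Since $e_j$ is simple and isolated, $i=j$ for large $\alpha$. Division by $L^2$ gives Theorem~\ref{thm1}.

By \eqref{eq-scal} and Proposition~\ref{prop-weyl}, for $\Lambda\ge2C_1\alpha^2$,
\[
\cN(A_\alpha,-\Lambda\pm C_1\alpha^2)=J\alpha^{\frac1p}\Lambda^{-\frac{2-p}{2p}}\big(1+O(\alpha^2/\Lambda)\big)+O(1).
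\]
Proposition~\ref{prop-comp} now yields Theorem~\ref{thm3}(a). For $\Lambda=B\alpha^{p+1}$ the error is $O(1+\alpha^{-(p-1)/2})$, which gives \eqref{eq-B}. Theorem~\ref{thm3}(b) is Proposition~\ref{prop-slab}.

\subsection{Outline of the paper}
Section~\ref{sec-aux} contains auxiliary estimates and the proof of Proposition~\ref{prop-weyl}. Proposition~\ref{prop-comp} is proved in Section~\ref{sec-red}. The reduction in \cite{kp,psv} projects on the transverse ground state and bounds the geometric errors by constant factors. We project on the constants, keep these errors as weights depending on $s$, and then remove the weights by a substitution which costs only $O(\alpha^2)$.

Proposition~\ref{prop-quasi} is proved in Section~\ref{sec-quasi}. The strategy of combining a first-order estimate with quasimodes was used for thin planar sectors by Khalile and Pankrashkin \cite{khp}. The ansatz, a function of $s$ plus transverse correctors, is the usual one for thin domains, see \cite[Sec.~2.1]{nt2} for its use in cusps. We carry it out in weak form, so that no smoothness of $\omega$ is needed. Proposition~\ref{prop-slab} is proved in Section~\ref{sec-slab} by Dirichlet--Neumann bracketing, with Theorem~\ref{thm3}(a) controlling the tip.

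\section{\bf Auxiliary estimates}\label{sec-aux}

\subsection{The one-dimensional operator}\label{ss-1d}
Since $np>1$, the space $C_0^\infty(\R_+)$ is dense in $\cQ$, by the argument given for Lemma~\ref{lem-trace} below. We will use the weighted Hardy inequality
\begin{equation}\label{eq-hardy}
\|f/s\|_\cH\le\frac2{np-1}\,\|f'\|_\cH,\qquad f\in\cQ .
\end{equation}

\begin{proof}[\bf Proof of Proposition~\ref{prop-weyl}]
We use the classical Liouville--Green transformation. It suffices to consider small $E$. Put
\[
b:=(\kappa/E)^{1/p},\qquad d:=b^{(p+1)/3},\qquad k(s):=(\kappa s^{-p}-E)^{1/2}\quad(0<s<b).
\]
Then $1<b/2<b-d$ and $k^2\asymp s^{-p}(b-s)/b$. Imposing Dirichlet conditions at $1$, $b-d$ and $b$ changes $\cN(A_1,-E)$ by at most $3$. The interval $(b,\infty)$ contributes nothing. The contribution of $(0,1)$ is bounded, since the operator there does not depend on $E$ and has compact resolvent by \eqref{eq-hardy}. The contribution of $(b-d,b)$ is bounded as well, since there $k^2\le Cb^{-p-1}d=Cd^{-2}$ and the weight $s^{np}$ varies by a bounded factor.

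By Sturm's oscillation theorem, the contribution of $(1,b-d)$ is the number of zeros in this interval of a non-trivial solution of $f''+nps^{-1}f'+k^2f=0$ with $f(1)=0$. As a function of $\xi=\int_1^sk$, the product $y=k^{1/2}s^{np/2}f$ satisfies
\[
\frac{d^2y}{d\xi^2}+(1+R)y=0,\qquad R=-\frac{np(np-2)}{4s^2k^2}+k^{-3/2}\frac{d^2}{ds^2}k^{-1/2}.
\]
We have $|R|\le Ck^{-2}\big(s^{-2}+(b-s)^{-2}\big)$. Splitting the integral at $b/2$, we get
\[
\int|R|\,d\xi=\int_1^{b-d}|R|\,k\,ds\le C\int_1^\infty s^{\frac p2-2}ds+Cb^{\frac{p+1}2}d^{-\frac32}\le C .
\]
The Pr\"ufer angle of $y$ obeys $d\theta/d\xi=1+R\sin^2\theta$, so the number of zeros is $\pi^{-1}\int_1^{b-d}k\,ds+O(1)$. The integrals of $k$ over $(0,1)$ and $(b-d,b)$ are bounded, and $\pi^{-1}\int_0^bk\,ds=JE^{-\frac{2-p}{2p}}$.
\end{proof}

For the quasimodes we need to solve inhomogeneous equations with control at both endpoints. We call the variable $r$ here and put $\Theta:=r\partial_r$. For a Banach space $\cZ$ and $a\in\R$, let $S^a(\cZ)$ be the set of smooth functions $g:\R_+\to\cZ$ with
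\[
\|\Theta^lg(r)\|_\cZ\le C_{l,M}\,r^a(1+r)^{-M}\qquad\text{for all integers }l,M\ge0 .
\]
These classes decrease as $a$ increases. Set
\[
\cF:=\big\{f\in S^0(\R):\ \Theta f\in S^{2-p}(\R)\big\}.
\]

\begin{lemma}\label{lem-ode}
One has $f_j\in\cF$. If $g\in S^{-p}(\R)$ and $\int_0^\infty gf_j\dm=0$, then there is $f\in\cF$ with
\begin{equation}\label{eq-ode}
-f''-\frac{np}rf'-\frac\kappa{r^p}f-e_jf=g .
\end{equation}
\end{lemma}

\begin{proof}
Since $rg\in\cH$, inequality \eqref{eq-hardy} shows that $g$ defines a bounded functional on $\cQ$. It annihilates $f_j$, and $e_j$ is a simple isolated eigenvalue. By the spectral theorem, \eqref{eq-ode} has a weak solution $f\in\cQ$, which is smooth on $\R_+$. We show that every solution in $\cQ$ belongs to $\cF$. This covers $f_j$ too, with $g=0$.

Write the equation as
\[
(r^{np}f')'=-r^{np}g_1,\qquad g_1:=\kappa r^{-p}f+e_jf+g .
\]
By the Cauchy--Schwarz inequality, $f=O(r^{-(np-1)/2})$ as $r\to0$. Suppose that $f=O(r^{-a})$ with $0\le a\le(np-1)/2$. Then $g_1=O(r^{-p-a})$ and $np-p-a>-1$, so $r^{np}f'$ has a limit at $0$. The limit is zero, because $f'\in\cH$ and $np>1$. Hence $f'=O(r^{1-p-a})$, and therefore $f=O(r^{-a'})$ with $a'=\max\{0,a-(2-p)/2\}$. After finitely many steps we reach $f=O(1)$ and $\Theta f=O(r^{2-p})$. The identity $\Theta^2f=-(np-1)\Theta f-r^2g_1$ then gives $\Theta^lf=O(r^{2-p})$ for all $l\ge1$, by induction.

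At infinity, $y:=r^{np/2}f\in H^1(1,\infty)$ tends to zero and solves $-y''+vy=r^{np/2}g$, where $v(r)\to|e_j|>0$. For any $M$ and large $C$, the functions $Cr^{-M}\pm y$ are supersolutions of the homogeneous equation on a half-line, and they are non-negative at its endpoint. The maximum principle gives $|y|\le Cr^{-M}$ there. So $y$ and $y''$ decay faster than any power. The same follows for $y'$ by interpolation, and for the higher derivatives by differentiating the equation.
\end{proof}

\subsection{Robin Laplacian on the cross-section}
Let $\bar v$ denote the mean of $v\in H^1(\omega)$. Since $\omega$ is bounded, connected and Lipschitz, we have the trace inequality \cite[Theorem~1.5.1.10]{gris} and the Poincar\'e and Friedrichs inequalities:
\begin{gather}
\|v\|_{\partial\omega}^2\le C\big(\|v\|_\omega^2+\|v\|_\omega\|\nabla v\|_\omega\big),\label{eq-tr}\\
\|v-\bar v\|_\omega\le C\|\nabla v\|_\omega,\qquad\|v\|_\omega^2\le C\big(\|v\|_{\partial\omega}^2+\|\nabla v\|_\omega^2\big).\label{eq-poin}
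\end{gather}
By \eqref{eq-tr} and by testing with a constant,
\begin{equation}\label{eq-E1B}
-C(x+x^2)\le E_1(B_x)\le-\kappa x,\qquad x>0 .
\end{equation}
For $r,\lambda,c>0$ define
\[
\Phi(r,\lambda,c):=\sum_{k=1}^\infty\big(-\lambda-r^{-2p}E_k(B_{cr^p})\big)_+^{1/2},\qquad\text{so that}\quad\cW(\lambda)=\frac1\pi\int_0^\infty\Phi(r,\lambda,1)\,dr .
\]

\begin{lemma}\label{lem-W}
The function $\Phi$ is continuous. On $(\lambda_*,\infty)$ the function $\cW$ is finite, positive and continuous.
\end{lemma}

\begin{proof}
Each $E_k(B_x)$ is continuous and non-increasing in $x$, and $E_k(B_x)\to\infty$ as $k\to\infty$. So the sum is locally finite and $\Phi$ is continuous. For small $x$ we have $E_2(B_x)>0$, hence $\Phi(r,\lambda,1)\asymp r^{-p/2}$ as $r\to0$ by \eqref{eq-E1B}. By property (i), $\Phi(r,\lambda,1)=0$ for large $r$. Thus $0<\cW(\lambda)<\infty$. As $\Phi$ is monotone in $\lambda$, continuity follows by dominated convergence.
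\end{proof}

\subsection{Hardy and trace inequalities in the domain}
Let $\cD$ be the space of functions in $H^1(\Omega)$ which vanish near the origin. The next lemma is essentially known, cf. \cite{kp,psv}; we prove it in the form we need.

\begin{lemma}\label{lem-trace}
The space $\cD$ is dense in $H^1(\Omega)$. For $u\in H^1(\Omega)$ and $\alpha\ge1$,
\begin{gather}
\|u/s\|\le C\|u\|_{H^1(\Omega)},\label{eq-hardyN}\\
\int_{\partial\Omega}u^2d\sigma\le C\big(\|s^{-p/2}u\|^2+\|u\|\,\|\nabla u\|\big),\label{eq-trN}\\
\alpha\int_{\partial\Omega}u^2d\sigma\le\tfrac12\|\nabla u\|^2+CL^{-2}\|u\|^2.\label{eq-coer}
\end{gather}
The form $q_\alpha$ is closed and bounded from below, and $Q_\alpha$ has compact resolvent.
\end{lemma}

\begin{proof}
Bounded functions are dense in $H^1(\Omega)$ by truncation. If a bounded function is cut off in the region $s<\eps$, the gradient of the cut-off contributes $O(\eps^{-2}\eps^{np+1})=o(1)$ to the squared norm. This proves the density. By Fatou's lemma, it remains to check the inequalities on $\cD$.

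For \eqref{eq-hardyN} we may assume, after a fixed cut-off, that $u=0$ for $s>\delta/2$. Let $f(s)$ be the mean of $U(s,\cdot)$. By \eqref{eq-poin} and $s^{-1}\le s^{-p}$,
\[
s^{-1}\|U-f\|_\omega+|f'|\le C\big(\|DU\|_\omega+s^{-p}\|\nabla_tU\|_\omega\big).
\]
Now \eqref{eq-hardyN} follows from \eqref{eq-hardy} and \eqref{eq-coord}. To get \eqref{eq-trN}, apply \eqref{eq-tr} to $U(s,\cdot)$ for $s<\delta$. The rest of the boundary is covered by finitely many Lipschitz patches, where the analogue of \eqref{eq-tr} holds. Inequality \eqref{eq-coer} follows from \eqref{eq-trN}, \eqref{eq-young}, \eqref{eq-hardyN} and $\alpha^2\le L^{-2}$. It shows that the form is closed and semibounded. The embedding $H^1(\Omega)\subset L^2(\Omega)$ is compact by \eqref{eq-hardyN} and by Rellich's theorem away from the origin.
\end{proof}

By \eqref{eq-trN}, there is $C$ independent of $d\in(0,\delta)$ such that
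\begin{equation}\label{eq-ext}
q_\alpha(u)\ge-C(\alpha^2+\alpha d^{-p})\|u\|^2\qquad\text{if }u=0\text{ for }s<d .
\end{equation}

\begin{lemma}\label{lem-star}
The number $\lambda_*$ is finite. If $\partial\omega$ and $\partial\Omega\setminus\{0\}$ are $C^1$, then $\lambda_*=1$.
\end{lemma}

\begin{proof}
Finiteness follows from \eqref{eq-E1B} and \eqref{eq-ext}. In the $C^1$ case, fix $\eps>0$ and a neighbourhood of the origin. Outside it the outer normal of $\Omega$ is continuous, so there is a smooth vector field $Z$ on $\R^N$ with $|Z|\le1+\eps$ whose normal component is at least $1$ on that part of the boundary. If $u$ vanishes in the neighbourhood, then
\[
\alpha\int_{\partial\Omega}u^2d\sigma\le\alpha\int_\Omega\operatorname{div}(u^2Z)\,dx\le\|\nabla u\|^2+\big((1+\eps)^2\alpha^2+C\alpha\big)\|u\|^2 .
\]
This gives (ii) for every $\lambda>1$. The same argument in $\omega$ gives (i).
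\end{proof}

\section{\bf Reduction to one dimension}\label{sec-red}

In this section we prove Proposition~\ref{prop-comp}.

\subsection{Averaging over the cross-section}
For $\Lambda\ge0$, a constant $C_0>0$, and $f\in\cQ$ with compact support in $(0,\delta)$, put
\[
b^\pm_\Lambda(f):=\int_0^\delta\Big[(1\pm C_0s^\beta)\big(|f'|^2+\Lambda f^2\big)-(1\mp C_0s^\beta)\frac{\alpha\kappa}{s^p}f^2\Big]\dm .
\]
The constant $C_0$ is chosen in the next proof. It depends only on $p$, $\omega$ and $F$, so we may assume that $\delta$ satisfies
\begin{equation}\label{eq-delta}
C_0(2\delta)^\beta\le\tfrac14 .
\end{equation}
We also take $\alpha$ so large that $L\le\delta$.

\begin{lemma}\label{lem-av}
Let $u\in\cD$ vanish for $s>3\delta/4$, and let $f(s)$ be the mean of $U(s,\cdot)$. Then, with suitable constants $C_0$ and $C_2$,
\begin{align}
q_\alpha(u)+\Lambda\|u\|^2&\le|\omega|\,b^+_\Lambda(f)&&\text{if }U=f\text{ and }\Lambda\ge0,\label{eq-av1}\\
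q_\alpha(u)+\Lambda\|u\|^2&\ge|\omega|\big(b^-_\Lambda(f)-C_2\alpha^2\|f\|_\cH^2\big)&&\text{if }\Lambda\ge2C_2\alpha^2.\label{eq-av2}
\end{align}
\end{lemma}

\begin{proof}
If $U=f$, then $DU=f'$ and $\|U\|^2_{\partial\omega}=\kappa f^2$. So \eqref{eq-av1} follows from \eqref{eq-coord} when $C_0$ is large.

For general $U$ we use $(x-y)^2\ge(1-\theta)x^2-y^2/\theta$ with $\theta=Ms^\beta$ and $M:=4p^2\sup_\omega|t|^2$. Since $\beta+2=2p$, this gives
\[
|DU|^2\ge(1-Ms^\beta)|\partial_sU|^2-\tfrac14s^{-2p}|\nabla_tU|^2 .
\]
Hence, for large $C_0$ and under \eqref{eq-delta}, the quantity $|\omega|^{-1}\big(q_\alpha(u)+\Lambda\|u\|^2\big)$ is at least
\begin{equation}\label{eq-av3}
\int_0^\delta\Big[(1-C_0s^\beta)\big(\|\partial_sU\|_\omega^2+\Lambda\|U\|_\omega^2\big)+\frac{\|\nabla_tU\|_\omega^2}{2s^{2p}}-(1+C_0s^\beta)\frac\alpha{s^p}\|U\|_{\partial\omega}^2\Big]\dm .
\end{equation}
Write $U=f+w$. Then $\|\partial_sU\|_\omega^2\ge|f'|^2$ and $\|U\|_\omega^2=f^2+\|w\|_\omega^2$. As $w$ has mean zero, \eqref{eq-tr} and \eqref{eq-poin} give
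\[
\|U\|_{\partial\omega}^2\le\kappa f^2+C\big(|f|+\|w\|_\omega\big)\|\nabla_tw\|_\omega .
\]
For the last term we have
\[
\frac{2C\alpha}{s^p}\big(|f|+\|w\|_\omega\big)\|\nabla_tw\|_\omega\le\frac{\|\nabla_tw\|_\omega^2}{2s^{2p}}+C_2\alpha^2\big(f^2+\|w\|_\omega^2\big).
\]
So \eqref{eq-av3} is at least
\[
b^-_\Lambda(f)-C_2\alpha^2\|f\|_\cH^2+\big(\tfrac12\Lambda-C_2\alpha^2\big)\int_0^\delta\|w\|_\omega^2\dm,
\]
which proves \eqref{eq-av2}.
\end{proof}

\subsection{Removing the weights}
On $(0,\delta)$ define
\[
\rho(s):=(s+L)^\beta,\qquad\zeta_\pm:=(1\pm2C_0\rho)^{1/2}.
\]
By \eqref{eq-delta} we have $\frac12\le\zeta_\pm^2\le\frac32$. The factor $2$ in $\zeta_\pm$ leaves some kinetic energy to absorb the errors, and the shift by $L$ controls $\zeta'_\pm$ near the tip.

\begin{lemma}\label{lem-weight}
Let $\Lambda\ge0$, let $f\in\cQ$ have compact support in $(0,\delta)$, and put $g_\pm:=\zeta_\pm f$. Then
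\[
b^+_\Lambda(f)\le a_\alpha(g_+)+(\Lambda+C\alpha^2)\|g_+\|_\cH^2,\qquad b^-_\Lambda(f)\ge a_\alpha(g_-)+(\Lambda-C\alpha^2)\|g_-\|_\cH^2 .
\]
\end{lemma}

\begin{proof}
Put $Z_\pm:=\pm\big(a_\alpha(g_\pm)+\Lambda\|g_\pm\|_\cH^2-b^\pm_\Lambda(f)\big)$. It suffices to show that $Z_\pm\ge-C\alpha^2\|f\|_\cH^2$. Since $s^\beta\le\rho$, the terms containing $\Lambda$ add up to $\Lambda C_0\int(2\rho-s^\beta)f^2\dm\ge0$. Dropping them, we obtain
\begin{equation}\label{eq-Z}
Z_\pm\ge\int_0^\delta\Big[C_0\rho|f'|^2-\big||g_\pm'|^2-\zeta_\pm^2|f'|^2\big|-3C_0\kappa\,\frac{\alpha\rho}{s^p}f^2\Big]\dm .
\end{equation}
We have $|\zeta_\pm'|\le C\rho/(s+L)$, and $\rho\,(s+L)^{-2}\le L^{\beta-2}=\alpha^2$ by \eqref{eq-L}. Therefore
\[
\big||g_\pm'|^2-\zeta_\pm^2|f'|^2\big|\le2|\zeta_\pm\zeta_\pm'ff'|+|\zeta_\pm'|^2f^2\le\tfrac12C_0\rho|f'|^2+C\alpha^2f^2 .
\]
Consider the last term of \eqref{eq-Z}. For $s\ge L$ we have $\alpha\rho s^{-p}\le4\alpha s^{p-2}\le4\alpha^2$. For $s\le L$ we have $\rho\le4L^\beta$, so \eqref{eq-young} gives $\alpha\rho s^{-p}\le4\eps L^\beta s^{-2}+4C_\eps\alpha^2$. By \eqref{eq-hardy} and $L^\beta\le\rho$,
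\[
\int_0^\delta\frac{\alpha\rho}{s^p}f^2\dm\le\frac{16\,\eps}{(np-1)^2}\int_0^\delta\rho|f'|^2\dm+4(1+C_\eps)\alpha^2\|f\|_\cH^2 .
\]
Substituting both bounds into \eqref{eq-Z} and fixing $\eps$ small completes the proof.
\end{proof}

\subsection{Upper bound for the eigenvalues}
Fix smooth functions $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1(s)=1$ for $s\le\delta/2$ and $\chi_1(s)=0$ for $s\ge3\delta/4$. Let $\Lambda\ge0$. To $\psi\in C_0^\infty(\R_+)$ associate the function $u:=(\chi_1\psi/\zeta_+)(s)\in\cD$, which depends linearly on $\psi$. By \eqref{eq-av1} and Lemma~\ref{lem-weight},
\[
|\omega|^{-1}\big(q_\alpha(u)+\Lambda\|u\|^2\big)\le a_\alpha(\chi_1\psi)+(\Lambda+C\alpha^2)\|\psi\|_\cH^2 .
\]
We have $a_\alpha(\chi_2\psi)\ge-C\alpha\|\psi\|_\cH^2$, so the IMS formula for $a_\alpha$ gives $a_\alpha(\chi_1\psi)\le a_\alpha(\psi)+C\alpha\|\psi\|_\cH^2$. Thus, for large $C_1$,
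\[
q_\alpha(u)+\Lambda\|u\|^2\le|\omega|\big(a_\alpha(\psi)+(\Lambda+C_1\alpha^2)\|\psi\|_\cH^2\big).
\]
A subspace on which the right-hand side is negative definite is therefore mapped injectively to one on which the left-hand side is negative definite. This proves \eqref{eq-comp1}.

\subsection{Lower bound for the eigenvalues}
Let $u\in\cD$ and $\Lambda>C_1\alpha^2$, with $C_1$ large. By \eqref{eq-ims}, with $\Lambda':=\Lambda-C$,
\[
q_\alpha(u)+\Lambda\|u\|^2\ge\sum_{i=1}^2\big(q_\alpha(\chi_iu)+\Lambda'\|\chi_iu\|^2\big).
\]
The term with $i=2$ is non-negative by \eqref{eq-ext}. Let $f$ be the cross-sectional mean of $\chi_1U$ and let $g:=\zeta_-f\in\cQ$. By \eqref{eq-av2} and Lemma~\ref{lem-weight},
\[
q_\alpha(u)+\Lambda\|u\|^2\ge|\omega|\big(a_\alpha(g)+(\Lambda-C_1\alpha^2)\|g\|_\cH^2\big).
\]
The map $u\mapsto g$ is linear, so comparing the indices gives \eqref{eq-comp2}. Proposition~\ref{prop-comp} is proved. \qed

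\section{\bf Proof of Proposition~\ref{prop-quasi}}\label{sec-quasi}

In this section $j$ and $K$ are fixed, and constants may depend on them. We work in the variable $r=s/L$ and write $d\mathfrak m=r^{np}dr$.

\subsection{Problem setting}
Let $H:=H^1(\omega)$ and let $H'$ be its dual, with the pairing $\langle\cdot,\cdot\rangle$ extending $|\omega|^{-1}\int_\omega vw\,dt$. Define bounded operators $-\Delta_\omega$ and $G(x)$, $x\ge0$, from $H$ to $H'$ by
\[
\langle-\Delta_\omega v,w\rangle=\frac1{|\omega|}\int_\omega\nabla v\cdot\nabla w\,dt,\qquad\langle G(x)v,w\rangle=\frac1{|\omega|}\int_{\partial\omega}\sqrt{1+p^2x(t\cdot\nu)^2}\;vw\,d\tau .
\]
By \eqref{eq-poin}, $-\Delta_\omega$ maps the functions of mean zero isomorphically onto $\{\phi\in H':\langle\phi,1\rangle=0\}$. All derivatives of positive order of $\sqrt{1+x}$ are bounded on $[0,\infty)$. Hence the Taylor coefficients $G_k$ of $G$ at $0$ satisfy
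\begin{equation}\label{eq-taylor}
\Big\|G(x)-\sum_{k=0}^Kx^kG_k\Big\|_{H\to H'}\le Cx^{K+1}\qquad\text{for all }x\ge0 .
\end{equation}

Let $Y:=t\cdot\nabla_t:H\to L^2(\omega)$, with adjoint $Y^*:L^2(\omega)\to H'$. In the variable $r$ we put
\[
D:=r^{-1}(\Theta-pY),\qquad P:=-r^{-2}(\Theta+np-1+pY^*)(\Theta-pY).
\]
Integration by parts in $r$ gives
\begin{equation}\label{eq-green}
\int_a^b\langle PU,\Psi\rangle\dm=\int_a^b\langle DU,D\Psi\rangle\dm-\Big[r^{np}\langle DU,\Psi\rangle\Big]_a^b .
\end{equation}
By \eqref{eq-L} and \eqref{eq-coord}, for $F=\Id$ the form $L^2q_\alpha-z\|\cdot\|^2$ corresponds to the expression
\[
\cT(\eta,z):=-\eta^{-1}r^{-2p}\Delta_\omega+P-r^{-p}G(\eta r^\beta)-z .
\]
Substitute $z=\sum\eta^ke_{j,k}$ and $U=\sum\eta^kU_k$ into $\cT(\eta,z)U=0$, with $e_{j,0}=e_j$ and $U_0=f_j$. The term of order $\eta^{-1}$ vanishes. The remaining orders give
\begin{equation}\label{eq-rec}
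-r^{-2p}\Delta_\omega U_{k+1}+\sum_{l=0}^kT_lU_{k-l}=0,\qquad k\ge0,
\end{equation}
where
\[
T_0:=P-r^{-p}G_0-e_j,\qquad T_l:=-r^{l\beta-p}G_l-e_{j,l}\quad(l\ge1).
\]

\subsection{Solution of the recursion}
The singularity at $r=0$ does not get worse from one step to the next: all the $U_k$ can be found in the single class
\[
\cE:=\cF+S^p(H),
\]
where the elements of $\cF$ are viewed as constant in $t$.

\begin{lemma}\label{lem-rec}
There are $e_{j,k}\in\R$ and $U_k\in\cE$, $k\ge1$, such that \eqref{eq-rec} holds for all $k$ and $e_{j,1}$ is given by \eqref{eq-e1}.
\end{lemma}

\begin{proof}
The operator $Y$ annihilates $\cF$, and $p\ge2-p$. So $\Theta-pY$ maps $\cE$ into $S^{2-p}(L^2(\omega))$. Also $\cE\subset S^0(H)$. Consequently, whatever the numbers $e_{j,l}$ are,
\begin{equation}\label{eq-map}
T_l\,\cE\subset S^{-p}(H')\qquad\text{for all }l\ge0 .
\end{equation}
For $f\in\cF$, the function $\langle T_0f,1\rangle$ is the left-hand side of \eqref{eq-ode}, because $Y1=0$ and $\langle G_01,1\rangle=\kappa$.

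Write $R_k:=\sum_{l=0}^kT_lU_{k-l}$. Suppose that $U_0,\dots,U_k\in\cE$ and $e_{j,0},\dots,e_{j,k}$ have been found, and that $\langle R_k,1\rangle=0$ for all $r$. For $k=0$ this holds by Lemma~\ref{lem-ode} and the eigenvalue equation. Let $w_{k+1}$ be the solution of mean zero of
\[
-\Delta_\omega w_{k+1}=-r^{2p}R_k .
\]
By \eqref{eq-map}, $w_{k+1}\in S^p(H)$. Equation \eqref{eq-rec} then holds with $U_{k+1}=w_{k+1}+f$ for any $f\in\cF$. The next condition, $\langle R_{k+1},1\rangle=0$, is equation \eqref{eq-ode} with
\begin{equation}\label{eq-g}
g=e_{j,k+1}f_j-\Big\langle T_0w_{k+1}+\sum_{l=1}^kT_lU_{k+1-l}-r^{(k+1)\beta-p}G_{k+1}f_j,\ 1\Big\rangle\in S^{-p}(\R).
\end{equation}
Choose $e_{j,k+1}$ so that $\int gf_j\dm=0$, and take $f$ from Lemma~\ref{lem-ode}. This completes the induction.

It remains to compute $e_{j,1}$. For $v\in H$ of mean zero, the definition of $\varphi$ gives
\[
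\langle T_0f_j,v\rangle=-\frac{pf_j'}r\langle1,Yv\rangle-\frac{f_j}{r^p}\langle G_01,v\rangle=-\frac1{|\omega|}\int_\omega\Big(\frac{pf_j'}r\,t+\frac{f_j}{r^p}\nabla\varphi\Big)\cdot\nabla v\,dt .
\]
The vector field in brackets is a gradient in $t$, so
\[
\nabla_tw_1=r^p\big(pr^{p-1}f_j'\,t+f_j\nabla\varphi\big).
\]
For $U,\Psi\in\cE$ the boundary term in \eqref{eq-green} is $O(r^{np+1-p})$ at zero and decays at infinity. Hence $T_0$ is symmetric on $\cE$, and
\[
\int_0^\infty\langle T_0w_1,f_j\rangle\dm=\int_0^\infty\langle T_0f_j,w_1\rangle\dm=-\int_0^\infty r^{-2p}\|\nabla_tw_1\|_\omega^2\dm .
\]
Now \eqref{eq-g} with $k=0$ yields
\[
e_{j,1}=-\int_0^\infty r^{-2p}\|\nabla_tw_1\|_\omega^2\dm-\langle G_11,1\rangle\int_0^\infty r^{p-2}f_j^2\dm,\qquad\langle G_11,1\rangle=\frac{p^2}2\|t\cdot\nu\|_{\partial\omega}^2 .
\]
This is \eqref{eq-e1}. The sign is strict because $\int_{\partial\omega}t\cdot\nu\,d\tau=n|\omega|\ne0$.
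\end{proof}

\subsection{Estimate of the remainder}
With $\chi_1$ from Section~\ref{sec-red}, put
\[
z:=\sum_{k=0}^K\eta^ke_{j,k},\qquad\widetilde U(r):=\chi_1(Lr)\sum_{k=0}^{K+1}\eta^kU_k(r).
\]
We claim that for every $M$
\begin{equation}\label{eq-res}
\|\cT(\eta,z)\widetilde U(r)\|_{H'}\le C_M\,\eta^{K+1}r^{-p}(1+r)^{-M}.
\end{equation}
Without the cut-off, the terms of order $\eta^k$ with $k\le K$ cancel by \eqref{eq-rec}, and the others are bounded by \eqref{eq-map} and \eqref{eq-taylor}. The cut-off commutes with every term of $\cT(\eta,z)$ except $P$. The commutator with $P$ is supported in $r\ge\delta/(2L)$, where the $U_k$ and their derivatives are $O(L^Mr^{-M})$ for every $M$. This proves \eqref{eq-res}.

Define $u$ by $u\big(X(s,t)\big):=L^{-(np+1)/2}\,\widetilde U(s/L,t)$ in the peak and by $u:=0$ elsewhere. Since $U_k\in\cE$ and $\nabla_tU_0=0$, we have
\[
\|\widetilde U\|_H+r^{p-1}\|D\widetilde U\|_\omega+\eta^{-1}r^{-p}\|\nabla_t\widetilde U\|_\omega\le C_M(1+r)^{-M}.
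\]
By \eqref{eq-coord} it follows that $u\in H^1(\Omega)$, that $\|u\|^2\to|\omega|$ as $\alpha\to+\infty$, and that
\begin{equation}\label{eq-mom}
L^2\|s^\gamma\nabla u\|^2+\|s^\gamma u\|^2+L^2\alpha\int_{\partial\Omega}s^{2\gamma}u^2d\sigma\le CL^{2\gamma}.
\end{equation}

The residual in \eqref{eq-res} need not be square integrable, so we estimate it against the norm
\[
\|v\|_*^2:=L^2\|\nabla v\|^2+\|v\|^2 .
\]
By \eqref{eq-coer} there is $M_0$ independent of $\alpha$ such that
\begin{equation}\label{eq-star}
L^2\alpha\int_{\partial\Omega}v^2d\sigma\le C\|v\|_*^2,\qquad\|v\|_*^2\le2\big(L^2q_\alpha(v)+M_0\|v\|^2\big).
\end{equation}
Let $v\in\cD$ and $\Psi(r,t):=L^{(np+1)/2}v\big(X(Lr,t)\big)$. By \eqref{eq-coord} and \eqref{eq-green},
\[
L^2q_\alpha(u,v)-z\int_\Omega uv\,dx=|\omega|\int_0^{\delta/L}\big\langle\cT(\eta,z)\widetilde U,\Psi\big\rangle\dm+O(L^\gamma)\|v\|_* .
\]
There are no boundary terms, since $\Psi$ vanishes near $r=0$ and $\widetilde U$ vanishes near $r=\delta/L$. The last term collects the corrections $O(s^\gamma)$ due to $F$, which are bounded by the Cauchy--Schwarz inequality, \eqref{eq-mom} and \eqref{eq-star}.

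For large $M$, the functions $r^{1-p}(1+r)^{-M}$ and $(1+r)^{-M}$ belong to $\cH$. Hence, by \eqref{eq-res} and \eqref{eq-hardyN}, the integral on the right is bounded in modulus by
\begin{multline*}
C\eta^{K+1}\Big(\int_0^{\delta/L}\big(r^{-2}\|\Psi\|_\omega^2+r^{-2p}\|\nabla_t\Psi\|_\omega^2\big)\dm\Big)^{1/2}\\
\le C\eta^{K+1}\big(L\|v/s\|+L^p\|\nabla v\|\big)\le C\eta^{K+1}\|v\|_* .
\end{multline*}
Put $\eps:=\eta^{K+1}+L^\gamma$. By \eqref{eq-star} and the density of $\cD$,
\[
\Big|L^2q_\alpha(u,v)-z\int_\Omega uv\,dx\Big|\le C\eps\big(L^2q_\alpha(v)+M_0\|v\|^2\big)^{1/2}\qquad\text{for all }v\in H^1(\Omega).
\]
Let $z_i$ be the eigenvalues of $L^2Q_\alpha$, and let $u_i$ be the coefficients of $u$ in an orthonormal eigenbasis. The last inequality says that
\[
\sum_i\frac{(z_i-z)^2}{z_i+M_0}\,u_i^2\le C\eps^2 .
\]
Since $\sum u_i^2\to|\omega|$ and $z$ is bounded, some $i$ satisfies $(z_i-z)^2\le C\eps^2(|z_i-z|+1)$. Thus $|z_i-z|\le C\eps$, and Proposition~\ref{prop-quasi} is proved. \qed

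\section{\bf Proof of Proposition~\ref{prop-slab}}\label{sec-slab}

The bounds $0<\cW(\lambda)<\infty$ were shown in Lemma~\ref{lem-W}. Put $\ell:=\alpha^{-1/p}$, so that $\alpha\ell^p=1$ and $h=(\alpha\ell)^{-1}$. Given $0<a<b$ and $\lambda>0$, let $I:=(a\ell,b\ell)$ and consider the form
\begin{equation}\label{eq-slab}
\int_{\Omega_I}|\nabla u|^2dx-\alpha\int_{\Gamma_I}u^2d\sigma+\lambda\alpha^2\int_{\Omega_I}u^2dx .
\end{equation}
Denote by $n^{\rm N}_{a,b}(\lambda)$ its index on $H^1(\Omega_I)$, and by $n^{\rm D}_{a,b}(\lambda)$ its index on the functions vanishing at $s=a\ell$ and $s=b\ell$.

\begin{lemma}\label{lem-slab}
As $\alpha\to+\infty$, both $h\,n^{\rm D}_{a,b}(\lambda)$ and $h\,n^{\rm N}_{a,b}(\lambda)$ tend to $\pi^{-1}\int_a^b\Phi(r,\lambda,1)\,dr$.
\end{lemma}

\begin{proof}
Substitute $s=\ell r$ in \eqref{eq-coord}. For $r\in[a,b]$,
\[
h^2\big|\partial_rU-pr^{-1}t\cdot\nabla_tU\big|^2+r^{-2p}|\nabla_tU|^2=\big(1+O(h)\big)\big(h^2|\partial_rU|^2+r^{-2p}|\nabla_tU|^2\big).
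\]
So, up to the common factor $|\omega|\alpha^2\ell^{np+1}r^{np}$ and relative errors $o(1)$, the three terms of \eqref{eq-slab} have the integrands
\[
h^2\|\partial_rU\|_\omega^2+r^{-2p}\|\nabla_tU\|_\omega^2,\qquad-r^{-p}\|U\|_{\partial\omega}^2,\qquad\lambda\|U\|_\omega^2 .
\]
Fix $c>1$. Divide $(a,b)$ into intervals $I_i$ and pick $r_i\in I_i$. If the intervals are short, replacing $r$ by $r_i$ in all coefficients changes each term by a factor between $c^{-1/3}$ and $c^{1/3}$. For large $\alpha$, the form on the $i$th piece is then bounded from below (upper sign) and from above (lower sign) by a positive multiple of
\[
\int_{I_i}\Big[h^2\|\partial_rU\|_\omega^2+r_i^{-2p}\big(\|\nabla_tU\|_\omega^2-c^{\pm1}r_i^p\|U\|_{\partial\omega}^2\big)+\lambda\|U\|_\omega^2\Big]dr .
\]
Here the variables separate. The eigenvalues are
\[
\big(\pi hl/|I_i|\big)^2+r_i^{-2p}E_k(B_{c^{\pm1}r_i^p})+\lambda,\qquad k\ge1,
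\]
with $l\ge0$ for Neumann ends and $l\ge1$ for Dirichlet ends. In both cases the index is $(\pi h)^{-1}|I_i|\,\Phi(r_i,\lambda,c^{\pm1})+O(1)$. Dirichlet--Neumann bracketing gives
\[
\frac1\pi\sum_i|I_i|\,\Phi(r_i,\lambda,c^{-1})-O(h)\le h\,n^{\rm D}_{a,b}(\lambda)\le h\,n^{\rm N}_{a,b}(\lambda)\le\frac1\pi\sum_i|I_i|\,\Phi(r_i,\lambda,c)+O(h).
\]
Let $\alpha\to+\infty$, then refine the partition, and then let $c\to1$. The claim follows from the continuity of $\Phi$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop-slab}]
Extension by zero shows that $\cN(Q_\alpha,-\lambda\alpha^2)\ge n^{\rm D}_{a,b}(\lambda)$. As $a$ and $b$ are arbitrary, Lemma~\ref{lem-slab} gives $\liminf h\,\cN(Q_\alpha,-\lambda\alpha^2)\ge\cW(\lambda)$.

For the opposite inequality fix $\lambda_*<\lambda''<\lambda'<\lambda$ and $c>1$ with $c^2\lambda''<\lambda'$. Let $a\in(0,1)$ and $d\in(0,\delta/2)$ be small, and let $b>2$ be large, all independent of $\alpha$. For large $\alpha$ choose smooth functions $\phi_1,\dots,\phi_4$ of $s$ with $\sum\phi_i^2=1$ and $\phi_i'=O(1/\ell)$, supported respectively in
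\[
\{s\le2a\ell\},\qquad\{a\ell\le s\le2b\ell\},\qquad\{b\ell\le s\le2d\},\qquad\{s\ge d\}.
\]
The error in \eqref{eq-ims} is $O(\ell^{-2})\|u\|^2=o(\alpha^2)\|u\|^2$. Hence, for large $\alpha$,
\[
\cN(Q_\alpha,-\lambda\alpha^2)\le n_1+n_2+n_3+n_4,
\]
where $n_i$ is the index of $q_\alpha+\lambda'\alpha^2\|\cdot\|^2$ on the functions supported in the $i$th region. Clearly $n_2\le n^{\rm N}_{a,2b}(\lambda')$, and $n_4=0$ for large $\alpha$ by property (ii).

Let $u$ be supported in the third region. If $d$ is small, we drop $DU$ in \eqref{eq-coord} and find
\[
q_\alpha(u)+\lambda'\alpha^2\|u\|^2\ge\frac{|\omega|}{\sqrt c}\int_{b\ell}^{2d}\Big(\frac{E_1(B_{c\alpha s^p})}{s^{2p}}+\lambda'\alpha^2\Big)\|U\|_\omega^2\dm .
\]
Here $c\alpha s^p\ge b^p$. If $b$ is large, property (i) shows that the expression in brackets is at least $(\lambda'-c^2\lambda'')\alpha^2>0$. Thus $n_3=0$.

Finally, let $u$ be supported in the first region and satisfy $q_\alpha(u)<0$, that is, $\|\nabla u\|^2<\alpha\int_{\partial\Omega}u^2d\sigma$. In this region $s^p\le4a^p/\alpha$. The second inequality in \eqref{eq-poin} gives
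\[
\|u\|^2\le C\Big(\frac{a^p}\alpha\int_{\partial\Omega}u^2d\sigma+\frac{a^{2p}}{\alpha^2}\|\nabla u\|^2\Big)\le\frac{C_3a^p}\alpha\int_{\partial\Omega}u^2d\sigma,
\]
with $C_3$ independent of $a$. Doubling the Robin parameter, we get
\[
q_{2\alpha}(u)=q_\alpha(u)-\alpha\int_{\partial\Omega}u^2d\sigma<-\frac{\alpha^2}{C_3a^p}\|u\|^2 .
\]
So $n_1\le\cN\big(Q_{2\alpha},-\alpha^2/(C_3a^p)\big)$. For small $a$ we may apply Theorem~\ref{thm3}(a), whose proof used only Propositions~\ref{prop-comp} and~\ref{prop-weyl}. It gives $n_1\le C(1+a^{1-p/2}h^{-1})$, with $C$ independent of $a$.

Combining these bounds with Lemma~\ref{lem-slab}, we obtain
\[
\limsup_{\alpha\to+\infty}h\,\cN(Q_\alpha,-\lambda\alpha^2)\le Ca^{1-p/2}+\cW(\lambda').
\]
Let $a\to0$ and $\lambda'\to\lambda$. The continuity of $\cW$ completes the proof.
\end{proof}

\end{document}
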